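\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\AdS}{\mathrm{AdS}^3}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\eps}{\varepsilon}

\title[Crooked fundamental domains in anti-de Sitter $3$-space]{Crooked fundamental domains in anti-de Sitter $3$-space: pairs of pants and finite covers}
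\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel found proper actions of free groups on $\AdS$ with no fundamental domain bounded by disjoint crooked planes. We show that such actions exist over every nonelementary orientable convex cocompact hyperbolic surface other than a pair of pants. Apart from three further topological types, they can be chosen so that no finite-index subgroup has a crooked fundamental domain either. Pairs of pants are a true exception: unless all three boundary loops go to rotations, a crooked fundamental domain exists exactly when three trace inequalities hold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the existence of polyhedral fundamental domains for free groups acting on the anti-de Sitter space $\AdS$. The model case is Minkowski $3$-space, where Drumm \cite{D} built such domains from \emph{crooked planes}. Danciger, Gu\'eritaud and Kassel \cite{DGK1} proved that every proper affine deformation of a convex cocompact hyperbolic surface has a fundamental domain bounded by crooked planes, whatever the surface; pairs of pants had been treated in \cite{CDG}. We ask over which surfaces the same is true in $\AdS$.

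Identify $\AdS$ with $G_0=\PSL_2(\RR)$. Throughout, $\Gamma$ is a free group of finite rank at least two, $j\in\Hom(\Gamma,G_0)$ is convex cocompact, and $S=j(\Gamma)\backslash\HH^2$. Given $\rho\in\Hom(\Gamma,G_0)$, let $\gamma\in\Gamma$ act on $\AdS$ by $g\mapsto\rho(\gamma)\,g\,j(\gamma)^{-1}$. This action is properly discontinuous when $\rho$ is \emph{uniformly shorter} than $j$ (Section~\ref{ss:short}). We call such a pair $(j,\rho)$ \emph{crooked} if the action has a fundamental domain bounded by pairwise disjoint AdS crooked planes, and \emph{virtually crooked} if its restriction to some finite-index subgroup is crooked.

By \cite{DGK1}, the pair is crooked when $j$ and $\rho$ are convex cocompact structures on the same marked surface. The main theorem of \cite{DGK2} is that some proper actions are not crooked, and \cite[Question~5.4]{DGK2} asks which ones are. Cusps, which we have excluded, give one obstruction. In the other examples of \cite{DGK2}, the surface $S$ has a very short closed geodesic, which $\rho$ sends to the identity or to a rotation. To our knowledge no further examples have been found. In particular, it seems to have been unknown whether crookedness can fail when $S$ has no short geodesic, when $\rho$ is also convex cocompact, or in all finite covers of~$S$. We prove the following.

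\begin{theorem}\label{thm:main}
Suppose that $S$ is not a pair of pants.
\begin{enumerate}
\item There is a nonempty open set $\mathcal U\subset\Hom(\Gamma,G_0)$ of representations $\rho$, uniformly shorter than $j$, such that $(j,\rho)$ is not crooked.
\item If $S$ is not a one-holed torus, a four-holed sphere or a five-holed sphere (for instance if $\Gamma$ has rank $\geq5$), then $\mathcal U$ can be chosen so that $(j,\rho)$ is not virtually crooked for any $\rho\in\mathcal U$.
\item For a suitable hyperbolic structure $j$ on $S$, the set $\mathcal U$ in (1), and in (2) when it applies, can be chosen to consist of convex cocompact representations.
\end{enumerate}
\end{theorem}

\noindent Statements (1) and (2) make no assumption on the geometry of $S$. The topological assumption in (1) is optimal, by the next result.

\begin{theorem}\label{thm:pants}
Suppose that $S$ is a pair of pants, with boundary loops $a,b,c$.
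\begin{enumerate}
\item Let $\rho$ be uniformly shorter than $j$, and suppose that $\rho(a),\rho(b),\rho(c)$ are not all nontrivial rotations. Then $(j,\rho)$ is crooked if and only if
\begin{equation}\label{eq:disc}
|\tr^2\rho(\gamma)-4|<\tr^2j(\gamma)-4
\end{equation}
for $\gamma=a,b,c$.
\item Suppose that some boundary geodesic has length $\geq13$. Then $(j,\rho)$ is crooked for every $\rho$ uniformly shorter than $j$ if and only if all three boundary geodesics are longer than $2\arcsinh1$.
\end{enumerate}
\end{theorem}

For uniformly shorter $\rho$, inequality \eqref{eq:disc} is automatic unless $\rho(\gamma)$ is a rotation. Combining the two theorems, we obtain:

\begin{corollary}
The following property of the topological surface $S$ holds if and only if $S$ is a pair of pants: for every convex cocompact structure $j$ on $S$ and every convex cocompact $\rho$ uniformly shorter than $j$, the pair $(j,\rho)$ is crooked.
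\end{corollary}

Two cases remain open: Theorem~\ref{thm:main}.(2) for the three excluded types, and the exact form of Theorem~\ref{thm:pants}.(2) for a bounded set of pairs of pants (Section~\ref{ss:questions}).

Theorem~\ref{thm:pants} is proved in Section~\ref{s:pants}, and Theorem~\ref{thm:main} in Section~\ref{s:nocrook}. Both rely on the criterion of \cite{DGK2}, which expresses crookedness in terms of equivariant maps that are isometric on a family of lines. We find three new obstructions to such maps:
\begin{itemize}
\item Proposition~\ref{prop:virtual} excludes them in all finite covers at once, by averaging over cosets.
\item Proposition~\ref{prop:fold} excludes them in a cone of representations near a surface folded along a separating geodesic.
\item Proposition~\ref{prop:torus} treats the one-holed torus by a genericity argument.
\end{itemize}
The idea of producing uniformly shorter representations by first shrinking $j$ and then folding is due to Gu\'eritaud, Kassel and Wolff \cite{GKW}. They also constructed, on pairs of pants, $1$-Lipschitz maps that are isometric along the boundary and contracting inside; see Sagman \cite{S} for general surfaces. Section~\ref{s:crush} gives an explicit variant, based on the description of nongeometric pairs of pants by triangles as in \cite{MW}.

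\section{Reminders}

\subsection{Uniformly shorter representations}\label{ss:short}

Let $d$ be the distance in $\HH^2$ and $\lambda(g)=\inf_xd(x,gx)$ the translation length of $g\in G_0$. One says that $\rho$ is \emph{uniformly shorter} than $j$ if
$$\sup_{\gamma\neq1}\ \lambda(\rho(\gamma))/\lambda(j(\gamma))<1.$$
We use the following known results.

\begin{fact}[\cite{K,GK}; see {\cite[\S\,2.1]{GKW}}]\label{f:short}
Being uniformly shorter than $j$ is an open condition on $\rho$, and it implies that the action on $\AdS$ is properly discontinuous. It holds as soon as the supremum over the simple closed curves of $S$ is $<1$.
\end{fact}

\begin{fact}[{\cite[Th.\,1.6]{GK}}]\label{f:ext}
A $(j,\rho)$-equivariant $1$-Lipschitz map from a nonempty invariant subset of $\HH^2$ to $\HH^2$ extends to an equivariant $1$-Lipschitz map on $\HH^2$. The same holds for the trivial group (Kirszbraun--Valentine theorem).
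\end{fact}

\begin{fact}[\cite{T,PT}; see {\cite[Obs.\,2.1]{DGK1}} and {\cite[\S\,A.2]{DGK2}}]\label{f:strip}
There is a smooth path $(j_t)_{t\geq0}$ of convex cocompact structures on $S$, with $j_0=j$, such that $j_t$ is uniformly shorter than $j$ for $t>0$ and $\frac{d}{dt}\big|_{t=0}\lambda(j_t(\gamma))<0$ for all $\gamma\neq1$.
\end{fact}

The path is obtained by removing thin strips along arcs that cut $S$ into disks. We shall also use two elementary remarks.

\begin{remark}\label{r:elem}
(1) A $1$-Lipschitz map of $\HH^2$ that agrees with an isometry on a set agrees with it on the closed convex hull of that set.

(2) Suppose that $\rho_n\to\rho$, where $\rho(\Gamma)$ fixes no point at infinity, and that $f_n$ is $(j,\rho_n)$-equivariant and $1$-Lipschitz. Then $f_n(x)$ is bounded for each $x$. Indeed, each $\rho_n(\gamma)$ moves $f_n(x)$ a bounded distance, so $\rho(\Gamma)$ would fix any accumulation point of $f_n(x)$ at infinity.
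\end{remark}

\subsection{AdS crooked planes}

For a geodesic line $\ell$ of $\HH^2$, let $\mathsf C(\ell)$ (resp.\ $\mathsf C^*(\ell)$) be the set of elements of $G_0$ with a nonrepelling (resp.\ nonattracting) fixed point in the closure of $\ell$. The \emph{left} and \emph{right} AdS crooked planes are the sets $g\mathsf C(\ell)$ and $g\mathsf C^*(\ell)$, for $g\in G_0$.

\begin{fact}[{\cite[Th.\,4.2]{DGK2}}]\label{f:crit}
The action given by $(j,\rho)$ is proper, with a fundamental domain bounded by pairwise disjoint right crooked planes, if and only if there exist
\begin{itemize}
\item a $j(\Gamma)$-invariant family $\A$ of lines with pairwise disjoint closures, cutting $\HH^2$ into fundamental domains for $j(\Gamma)$,
\item a $(j,\rho)$-equivariant map $f:\bigcup_{\alpha\in\A}\alpha\to\HH^2$, isometric on each line,
\item a constant $K>0$ such that, for $x,x'$ on distinct lines of $\A$,
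\begin{equation}\label{eq:K}
d(f(x),f(x'))\leq d(x,x')-K.
\end{equation}
\end{itemize}
In this case $\rho$ is uniformly shorter than $j$.
\end{fact}

We call $(\A,f)$ a \emph{crooked structure} for $(j,\rho)$, and always extend $f$ to an equivariant $1$-Lipschitz map of $\HH^2$ by Fact~\ref{f:ext}. The components of the complement of $\A$ have trivial stabilizers, so the axis of every nontrivial element crosses a line of $\A$. The lines are at least $K$ apart, so they project to finitely many arcs of $S$ that exit through the funnels.

\begin{remark}
For $\rho$ uniformly shorter than $j$, the pair is crooked exactly when it has a crooked structure. Indeed, a domain bounded by left planes would force $j$ to be shorter than $\rho$ \cite[Rem.\,4.1]{DGK2}. The two kinds of planes cannot be mixed, since $g\mathsf C(\ell)$ always meets $\mathsf C^*(\ell')$. To see this, suppose first that $\ell,\ell'$ have endpoints $\xi,\xi'$ with $\xi'\notin\{\xi,g\xi\}$. Choose $h\in G_0$ fixing $\xi'$ and sending $\xi$ to $g\xi$. Then $h\tau$ lies in both planes for any long translation $\tau$ from $\xi'$ to $\xi$. If there are no such endpoints, then $\ell=\ell'$ and $g$ is a half-turn about a point of $\ell$, so $g$ lies in both planes.
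\end{remark}

\subsection{Frames}

A nonzero vector of $\RR^2$, up to sign, determines a horoball, in such a way that the signed distance between two horoballs is $2\log|\det(v,v')|$ (see \cite{P}). A \emph{frame} is a pair $(v,u)$ with $|\det(v,u)|=1$. It determines a line of $\HH^2$ and a base point on it, where the two horoballs touch. An isometric map on this line amounts to an image frame $(\hat v,\hat u)$. In these terms, \cite[Th.\,3.2 and Rem.\,4.3]{DGK2} read as follows (compare \cite{BCFG}).

\begin{fact}\label{f:det}
Let $\A$ and $f$ satisfy the first two conditions of Fact~\ref{f:crit}, and choose a frame on each line. Then \eqref{eq:K} holds for some $K>0$ if and only if
\begin{equation}\label{eq:det}
|\det(\hat x,\hat x')|<|\det(x,x')|
\end{equation}
whenever $x,x'$ are vectors from the frames of two distinct lines. It suffices to check this for the sides of one fundamental domain.
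\end{fact}

As these are finitely many strict inequalities, crookedness is open in $\rho$.

\section{Crooked fundamental domains for pairs of pants}\label{s:pants}

\subsection{A necessary condition}

The following holds for any $S$, and gives an explicit form to \cite[Prop.\,5.3]{DGK2}.

\begin{proposition}\label{prop:disc}
If $(j,\rho)$ is crooked, then \eqref{eq:disc} holds for all $\gamma\neq1$.
\end{proposition}

\begin{proof}
Let $\alpha\in\A$ cross the axis of $j(\gamma)$. In a frame of $\alpha$ with suitable signs, $j(\gamma)$ has a matrix $J\in\SL_2(\RR)$ with positive entries. Let $R$ be a matrix of $\rho(\gamma)$ in the image frame. Applying \eqref{eq:det} to $\alpha$ and $j(\gamma)\alpha$ gives $|R_{ik}|<J_{ik}$ for all $i,k$. Hence $\tr^2R<\tr^2J$, and
$$4-\tr^2R=-(R_{11}-R_{22})^2-4R_{12}R_{21}<4J_{12}J_{21}\leq\tr^2J-4.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pants}.(1)}

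Assume \eqref{eq:disc} for $a,b,c$, where $abc=1$. Write $t_\gamma=|\tr j(\gamma)|$ and lift $\rho(a),\rho(b)$ to $\hat A,\hat B\in\SL_2(\RR)$. After relabeling, $\hat A\hat B$ has a real eigenvalue $m$. Set $r_0=|m|^{1/2}$ and $q_0=1/r_0$, so that $q_0^2+r_0^2=|\tr\rho(c)|<t_c$.

\smallskip
\noindent\emph{A model for $j$.} For $\eps>0$, set $q=q_0\sqrt{1+\eps^2}$ and $r=r_0\sqrt{1+\eps^2}$. Define $A,B\in\SL_2(\RR)$ by $\tr A=-t_a$, $\tr B=-t_b$ and
$$v=(1,0),\qquad Av=(0,1),\qquad v'=(-\eps,q),\qquad Bv'=(-r,\eps).$$
A computation gives
$$-\tr AB=q^2+r^2+(t_a+t_b)(q+r)\eps+(2+t_at_b)\eps^2,$$
so we can fix $\eps>0$ with $-\tr AB=t_c$. Let $y,y'>0$ satisfy $y(t_a-y)>1$ and $y'(t_b-y')>1$; they are chosen below. Set $u=yv+Av$ and $u'=y'v'+Bv'$. Then $(v,u)$ and $(v',u')$ are frames, of lines $\alpha$ and $\beta$. In the basis $(v,Av)$, the vectors $v,u,-Au,Av$ have coordinates
\begin{equation}\label{eq:coord}
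(1,0),\qquad(y,1),\qquad(1,t_a-y),\qquad(0,1),
\end{equation}
and similarly for $v',u',-Bu',Bv'$ in the basis $(v',Bv')$. These eight directions are distinct and cyclically ordered as listed. Hence $\alpha,A\alpha,\beta,B\beta$ bound a fundamental domain for the Schottky group $\langle A,B\rangle$. The quotient is a pair of pants with boundary loops $A,B,AB$. It has the same boundary lengths as $S$, so we may assume $j(a)=A$ and $j(b)=B$.

For the two sides $\alpha,A\alpha$, the right-hand sides of \eqref{eq:det} are
\begin{equation}\label{eq:own}
\begin{array}{ll}
|\det(v,Av)|=1,&|\det(v,Au)|=t_a-y,\\
|\det(u,Av)|=y,&|\det(u,Au)|=y(t_a-y)-1,
\end{array}
\end{equation}
and similarly for $\beta,B\beta$. For a vector $x$ of the first list and a vector $x'$ of the second, with coordinates as in \eqref{eq:coord},
\begin{equation}\label{eq:cross}
|\det(x,x')|=q\,x_1x_1'+r\,x_2x_2'+\eps\,(x_1x_2'+x_2x_1').
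\end{equation}
It remains to find image frames satisfying \eqref{eq:det}.

\smallskip
\noindent\emph{First case: $\hat A,\hat B$ have no common real eigenvector.} Let $\hat v'$ be an eigenvector of $\hat A\hat B$ for $m$. It is not an eigenvector of $\hat B$, so we can scale it to have $|\det(\hat v',\hat B\hat v')|=1$. Set $\hat v=q_0\hat B\hat v'$. Then $\hat A\hat v=\pm r_0\hat v'$, so $|\det(\hat v,\hat A\hat v)|=1$ and
$$|\det(\hat v,\hat v')|=q_0,\quad|\det(\hat A\hat v,\hat B\hat v')|=r_0,\quad\det(\hat v,\hat B\hat v')=\det(\hat A\hat v,\hat v')=0.$$
Take $y=t_a/2$ and $\hat u=\hat A\hat v-\frac\tau2\hat v$, where $\tau=\tr\hat A$. Then $\hat A\hat u=-\hat v+\frac\tau2\hat A\hat v$. Define $y'$ and $\hat u'$ in the same way from $B$ and $\hat B$. Since $|\tau|<t_a$, the coordinates of $\hat v,\hat u,\hat A\hat u,\hat A\hat v$ in the basis $(\hat v,\hat A\hat v)$ are bounded in absolute value by \eqref{eq:coord}, and likewise on the other side. As $q_0<q$, $r_0<r$ and $0<\eps$, we get \eqref{eq:det} for all the pairs in \eqref{eq:cross}.

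The images of the four numbers \eqref{eq:own} are $1$, $|\tau|/2$, $|\tau|/2$ and $|\tau^2/4-1|$. By \eqref{eq:disc}, the last three satisfy \eqref{eq:det}. Now replace $(\hat v,\hat u)$ by $(\kappa\hat v,\kappa^{-1}\hat u)$ with $\kappa$ slightly less than $1$. The first inequality becomes strict and the others persist. After doing the same for $(\hat v',\hat u')$, we have a crooked structure.

\smallskip
\noindent\emph{Second case: there is a common eigenvector.} Conjugates of $\rho$ then accumulate on a diagonal representation with the same traces. By openness we may assume $\hat A=\mathrm{diag}(\mu,\mu^{-1})$ and $\hat B=\mathrm{diag}(\nu,\nu^{-1})$, with $\mu,\nu>0$ and $m=\mu\nu$. Choose $y\in(\mu,t_a-\mu^{-1})$ and $y'\in(\nu,t_b-\nu^{-1})$. With $k=\sqrt{\mu/\nu}$, set
$$\hat v=(1,0),\qquad\hat u=(0,1),\qquad\hat v'=(k,0),\qquad\hat u'=(0,k^{-1}).$$
The images of \eqref{eq:own} are $0,\mu^{-1},\mu,0$, so \eqref{eq:det} holds for $\alpha,A\alpha$, and likewise for $\beta,B\beta$. Among the pairs in \eqref{eq:cross}, only eight have a nonzero image determinant. We list its absolute value, together with a lower bound for \eqref{eq:cross}:
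$$\begin{array}{c|cccc}
(x,x')&(v,u')&(v,Bu')&(Av,u')&(Av,Bu')\\ \hline
\text{image}&q_0\nu&q_0&r_0&r_0/\nu\\
\text{lower bound}&qy'&q&r&r(t_b-y')\\[2mm]
(x,x')&(u,v')&(Au,v')&(u,Bv')&(Au,Bv')\\ \hline
\text{image}&q_0\mu&q_0&r_0&r_0/\mu\\
\text{lower bound}&qy&q&r&r(t_a-y)
\end{array}$$
Thus \eqref{eq:det} always holds. With Proposition~\ref{prop:disc}, this proves Theorem~\ref{thm:pants}.(1).\qed

\subsection{Proof of Theorem~\ref{thm:pants}.(2)}

Write $L_\gamma=\lambda(j(\gamma))$. Suppose that some boundary loop has $L_\gamma\leq2\arcsinh1$. Choose $\rho$ with values in the rotations about one point, sending this loop to a half-turn. It is uniformly shorter than $j$ and violates \eqref{eq:disc}.

Now suppose that $\sinh(L_\gamma/2)>1$ for $\gamma=a,b,c$, that $L_c\geq13$ is the largest length, and that $\rho$ is uniformly shorter than $j$. Then \eqref{eq:disc} holds for $a,b,c$. By part (1) we may assume that $\rho(a),\rho(b),\rho(c)$ are nontrivial rotations.

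Cut $S$ along the complete geodesics that extend the common perpendiculars from $a$ to $c$ and from $b$ to $c$. These perpendiculars have lengths $h_a,h_b$, where
$$\cosh h_a=\frac{\cosh\frac{L_b}2+\cosh\frac{L_a}2\cosh\frac{L_c}2}{\sinh\frac{L_a}2\sinh\frac{L_c}2}\leq\frac{1+\cosh\frac{L_a}2}{\sinh\frac{L_a}2}\coth\frac{L_c}2<\frac52 .$$
So $e^{h_a}<5$, and likewise $e^{h_b}<5$. We obtain a fundamental domain with two sides perpendicular to the axis of $j(a)$ and two sides perpendicular to the axis of $j(b)$. Base their frames on these axes.

Two lines at distance $D$, with frames based at the feet of their common perpendicular, give the determinants $\cosh(D/2)$ and $\sinh(D/2)$ in absolute value. Moving a base point a distance $h$ changes them by a factor $e^{\pm h/2}$. So for the two $a$-sides, and for the two $b$-sides, all determinants exceed $1$. An $a$-side and a $b$-side are at distance at least $L_c/2$, by the reflection symmetry of the domain. Their common perpendicular lies in the convex hull of the limit set, because the nearest-point retraction onto this hull maps each side into itself. Its feet are therefore within $h_a$ and $h_b$ of the base points, and the determinants are at least $\sinh(13/4)/5>5/2$.

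Let $\rho(a),\rho(b)$ rotate by $2\theta_a,2\theta_b\in(0,\pi]$, in either direction, about points $p_a,p_b$ at distance $D'$. Then
$$|\tr\rho(c)|=2\,|\cos\theta_a\cos\theta_b\pm\sin\theta_a\sin\theta_b\cosh D'|<2,$$
so $e^{D'}<4/(\sin\theta_a\sin\theta_b)$. Hence there are $o_a,o_b\in[p_a,p_b]$ with
$$d(p_a,o_a)\leq-\log\sin\theta_a,\qquad d(p_b,o_b)\leq-\log\sin\theta_b,\qquad d(o_a,o_b)\leq\log4.$$
Take both image frames on a line through $p_a$ and $p_b$, based at $o_a$ and $o_b$. In the first frame the entries of $\rho(a)^{\pm1}$ have absolute values $\cos\theta_a$ and $e^{\pm d(p_a,o_a)}\sin\theta_a$, all at most $1$. The same holds for $\rho(b)^{\pm1}$ in the second frame. The two frames differ by $\mathrm{diag}(\kappa,\kappa^{-1})$ with $\frac12\leq\kappa\leq2$. So the image determinants are at most $1$ for sides of the same kind, and at most $\kappa+\kappa^{-1}\leq5/2$ for sides of different kinds. Fact~\ref{f:det} applies.\qed

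\section{Crushing hexagons onto triangles}\label{s:crush}

\subsection{One hexagon}

Let $H$ be a right-angled hexagon with sides $e_1,h_3,e_2,h_1,e_3,h_2$ in cyclic order. We call the $h_i$ \emph{seams}, and use the same letters for their lengths. Say that $H$ is \emph{balanced} if the lengths $l_i$ of the $e_i$ satisfy the weak triangle inequalities. In this case there is a possibly degenerate triangle $p_1p_2p_3$ whose side opposite $p_i$ has length $l_i$. Define $\phi$ on $\partial H$ by collapsing $h_i$ to $p_i$ and mapping $e_i$ isometrically to the side opposite $p_i$.

\begin{lemma}\label{l:hex}
If $x\neq y$ in $\partial H$ do not lie on a common $e_i$, then $d(\phi(x),\phi(y))<d(x,y)$.
\end{lemma}

\begin{proof}
If $x,y$ lie on the same seam, this is trivial. If they lie on two seams, or on a seam and an adjacent $e_i$, it holds because each $e_i$ is perpendicular to its adjacent seams.

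Let $x\in e_1$ and $y\in e_2$ be at distances $s,s'$ from $h_3$, and let $\theta$ be the angle at $p_3$. Then $\cosh d(x,y)-\cosh d(\phi(x),\phi(y))$ equals
$$\cosh s\cosh s'\,(\cosh h_3-1)-\sinh s\sinh s'\,(1-\cos\theta).$$
This is positive because
$$\cosh h_3-1=\frac{\cosh l_3+\cosh(l_1-l_2)}{\sinh l_1\sinh l_2}>\frac{\cosh l_3-\cosh(l_1-l_2)}{\sinh l_1\sinh l_2}=1-\cos\theta.$$

Finally let $x\in h_3$ and $y\in e_3$, and let $\ell$ be the line containing $h_3$. As a function of arclength on $e_3$, the quantity $\psi(y)=\sinh d(y,\ell)-\cosh d(\phi(y),p_3)$ satisfies $\psi''=\psi$. At the endpoint $e_3\cap h_2$,
$$\psi=\sinh l_1\cosh h_2-\cosh l_1=\frac{\cosh l_2+\cosh l_1\cosh l_3}{\sinh l_3}-\cosh l_1>0.$$
By symmetry $\psi>0$ at the other endpoint, hence on all of $e_3$. So $d(x,y)\geq d(y,\ell)>d(\phi(y),p_3)$.
\end{proof}

We extend $\phi$ to a $1$-Lipschitz map on $H$ by Fact~\ref{f:ext}.

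\subsection{Pairs of pants and one-holed tori}\label{ss:Sigma}

Let $\Sigma$ be a compact hyperbolic pair of pants or one-holed torus with geodesic boundary. Three disjoint seams, perpendicular to $\partial\Sigma$, cut it into two congruent right-angled hexagons. The universal cover $\widetilde\Sigma\subset\HH^2$ is tiled by the images of one hexagon $H$ under a group $W\simeq\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$, whose subgroup of even words is $\pi_1\Sigma$. The generator $\iota_i$ is the reflection in $h_i$ for a pair of pants, and the half-turn about the midpoint of $h_i$ for a torus.

Suppose that $H$ is balanced. Let $u,u'$ be the unit vectors at $p_i$ along the two sides of the triangle. For a pair of pants, let $\rho_*(\iota_i)$ be the half-turn about $p_i$. For a torus, let it be the reflection fixing $p_i$ and exchanging $u$ with $-u'$. In both cases $\rho_*(\pi_1\Sigma)\subset G_0$. Since $\rho_*(\iota_i)$ fixes $\phi(h_i)$, the map $\phi$ extends to a $W$-equivariant $1$-Lipschitz map $\phi_*:\widetilde\Sigma\to\HH^2$. By the choice of the $\rho_*(\iota_i)$, consecutive hexagon sides along $\partial\widetilde\Sigma$ are sent to segments that continue each other. Thus:
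\begin{itemize}
\item $\phi_*$ is isometric on each line of $\partial\widetilde\Sigma$;
\item $\phi_*$ brings strictly closer the endpoints of any chord of a hexagon that is not contained in $\partial\widetilde\Sigma$ (Lemma~\ref{l:hex}).
\end{itemize}

\begin{lemma}\label{l:bal}
In a one-holed torus, a system of seams of least total length gives balanced hexagons.
\end{lemma}

\begin{proof}
We have $\cosh h_3=\sinh h_1\sinh h_2\cosh l_3-\cosh h_1\cosh h_2$. Replace $h_3$ by the other seam disjoint from $h_1$ and $h_2$. In the new hexagons the side between $h_1$ and $h_2$ has length $l_1+l_2$, so the new seam is given by the same formula with $l_1+l_2$ in place of $l_3$. By minimality $l_3\leq l_1+l_2$.
\end{proof}

\subsection{Crushing a subsurface}\label{ss:crush}

Suppose now that $\Sigma$, with balanced hexagons, is embedded in $S$. The lifts of $\partial\Sigma$ cut $\HH^2$ into lifts of $\Sigma$ and other pieces, which we call \emph{outer regions}. An isometric map on a line extends to a unique element of $G_0$. So, proceeding from each piece to its neighbors, we can extend $\phi_*$ uniquely to a continuous map $\phi_0:\HH^2\to\HH^2$ which is an element of $G_0$ on each outer region, and has the form $g\circ\phi_*\circ j(\gamma)^{-1}$ with $g\in G_0$ on each lift $j(\gamma)\widetilde\Sigma$.

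The map $\phi_0$ is $1$-Lipschitz. By uniqueness it is $(j,\rho_0)$-equivariant for some $\rho_0\in\Hom(\Gamma,G_0)$, which we say is obtained by \emph{crushing} $\Sigma$. Up to conjugation, $\rho_0$ varies continuously with $j$ as long as the hexagons stay balanced.

\section{Proper actions with no crooked fundamental domain}\label{s:nocrook}

\subsection{An obstruction in all finite covers}\label{ss:virtual}

\begin{proposition}\label{prop:virtual}
Let $\rho_0$ be obtained by crushing $\Sigma\subset S$, where every component of $S\smallsetminus\Sigma$ has negative Euler characteristic. Then $(j,\rho)$ is not virtually crooked for any $\rho$ close enough to $\rho_0$.
\end{proposition}

\begin{proof}
Suppose that $\rho_n\to\rho_0$, and that $(\A_n,f_n)$ is a crooked structure for the restriction of $(j,\rho_n)$ to a finite-index subgroup $\Gamma_n$. For $g\in\Gamma$, the map
$$f_n^g=\rho_n(g)\circ f_n\circ j(g)^{-1}$$
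is $1$-Lipschitz, is isometric on each line of $j(g)\A_n$, and depends only on the coset $g\Gamma_n$. We give $\Gamma/\Gamma_n$ the uniform probability measure.

\begin{claim}\label{c:pin}
Let $\eta\in\Gamma$ satisfy $\lambda(\rho_0(\eta))=\lambda(j(\eta))=L>0$, and let $x$ lie on the axis of $j(\eta)$. Then the distance from $f_n^g(x)$ to the axis of $\rho_n(\eta)$ tends to $0$ in probability.
\end{claim}

Let $(s,r)$ be Fermi coordinates about the axis of $\rho_n(\eta)$, with $s$ increasing in the direction of translation and $r$ the signed distance. Set $y=f_n^g(x)$, $y'=f_n^g(j(\eta)x)$ and $\Delta(g)=s(y')-s(y)$. Then $|\Delta(g)|\leq d(y,y')\leq L$. Since $y'=\rho_n(\eta)f_n^{\eta^{-1}g}(x)$, we have
$$\Delta(g)=\lambda(\rho_n(\eta))+s\big(f_n^{\eta^{-1}g}(x)\big)-s\big(f_n^g(x)\big).$$
So the mean of $\Delta$ is $\lambda(\rho_n(\eta))$, which tends to $L$. Hence $\Delta\to L$ in probability. The claim now follows from
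$$\cosh L\geq\cosh d(y,y')\geq1+\cosh r(y)\cosh r(y')\,(\cosh\Delta-1).$$

\begin{claim}\label{c:dense}
There is a compact set $Q$ in the interior of $\widetilde\Sigma$ which, for every $n$, meets a line of $j(g)\A_n$ for at least half of the cosets $g\Gamma_n$.
\end{claim}

Let $\eta_1,\eta_2$ be free generators of $\pi_1\Sigma$, let $x$ be interior to $\widetilde\Sigma$, and let $Q$ be the union of the two segments $[x,j(\eta_i)x]$. Let $N$ be the index of $\Gamma_n$. The $j(\Gamma)$-translates of these segments, modulo $\Gamma_n$, form an abstract graph with $N$ vertices and $2N$ edges. The edges that miss $\A_n$ form a forest, since a cycle of such edges would give a nontrivial element of $\Gamma_n$ preserving a component of the complement of $\A_n$. So more than $N$ edges meet $\A_n$. Each coset accounts for two edges, which proves the claim.

\smallskip
Let $E$ be the countable set of points where the axes of two elements $j(\eta),j(\eta')$ stabilizing the same outer region cross. On that region $\phi_0$ is an isometry, which conjugates $j$ to $\rho_0$ on the stabilizer. So for $x\in E$, the axes of $\rho_0(\eta)$ and $\rho_0(\eta')$ cross at $\phi_0(x)$, and Claim~\ref{c:pin} gives $f_n^g(x)\to\phi_0(x)$ in probability.

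By Claim~\ref{c:dense} and a diagonal argument, we can choose cosets $g_n\Gamma_n$ such that $f_n^{g_n}\to\phi_0$ pointwise on $E$ and some line of $j(g_n)\A_n$ meets $Q$. Along a subsequence we obtain a $1$-Lipschitz map $f$, equal to $\phi_0$ on $E$, and a line $\ell$ meeting $Q$ on which $f$ is isometric. The stabilizer of each outer region is nonelementary, so the region contains points of $E$, and the closed convex hull of these points contains the boundary lines of the region. By Remark~\ref{r:elem}.(1), $f=\phi_0$ on $\partial\widetilde\Sigma$.

Parametrize $\ell$ by arclength and let $I$ be the interval of times spent in $\widetilde\Sigma$. For $s<t$ in $I$, set
$$\omega(s,t)=t-s-d\big(\phi_0(\ell(s)),\phi_0(\ell(t))\big).$$
This function is nonnegative and superadditive. Since $f$ is isometric on $\ell$ and agrees with $\phi_0$ on $\partial\widetilde\Sigma$,
\begin{equation}\label{eq:omega}
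\omega(s,t)\leq2\,d(\ell(s),\partial\widetilde\Sigma)+2\,d(\ell(t),\partial\widetilde\Sigma).
\end{equation}
In particular $\omega$ is bounded.

At each end of $I$, the distance from $\ell$ to $\partial\widetilde\Sigma$ has lower limit $0$. Otherwise a ray of $\ell$ would stay a definite distance from $\partial\widetilde\Sigma$ and contain infinitely many hexagon chords, each joining two distinct seams. By Lemma~\ref{l:hex} and compactness each would add a definite amount to $\omega$, which would be unbounded.

Finally, $\ell$ meets the interior of $\widetilde\Sigma$, so it contains a chord $\ell([s_0,t_0])$ with $\omega(s_0,t_0)>0$. We can choose $s\leq s_0$ and $t\geq t_0$ making the right-hand side of \eqref{eq:omega} arbitrarily small. This contradicts $\omega(s,t)\geq\omega(s_0,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(2)]
Let $(j_t)$ be as in Fact~\ref{f:strip}. We first find a subsurface $\Sigma$ as in Proposition~\ref{prop:virtual}, with a system of seams that is balanced for $j_t$ along a sequence $t\to0$, hence also for $j$.

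If $S$ has positive genus, let $\Sigma$ be any one-holed torus in $S$. Its complement is connected, with negative Euler characteristic. Apply Lemma~\ref{l:bal} to $j_t$. Only finitely many arcs have bounded length, so the same system of seams occurs along a sequence $t\to0$.

If $S$ is a sphere with at least six holes, take a pair of pants whose three complementary components each contain at least two holes. Choose one hole in each component, and a simple closed curve $\zeta$ enclosing just these three holes and crossing each boundary curve of the pair of pants twice, in minimal position. After $k$ Dehn twists along $\zeta$, each of the three boundary curves has length asymptotic to $2k\lambda(j(\zeta))$. For large $k$ we obtain a pair of pants $\Sigma$ satisfying the strict triangle inequalities, and these persist for small $t$.

Let $\rho_t$ be obtained from $j_t$ by crushing $\Sigma$, normalized so that $\rho_t\to\rho_0$. Since the crushing map is $1$-Lipschitz, $\lambda\circ\rho_t\leq\lambda\circ j_t$, so $\rho_t$ is uniformly shorter than $j$. For small $t$ in our sequence, a small neighborhood of $\rho_t$ is the required set $\mathcal U$, by Fact~\ref{f:short} and Proposition~\ref{prop:virtual}.
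\end{proof}

\subsection{Folding along a separating geodesic}\label{ss:fold}

Suppose that $\Gamma$ has rank at least three. Then some simple closed geodesic $\gamma$ cuts $S$ into two pieces of negative Euler characteristic, and $\Gamma=\Gamma_1*_{\langle\gamma\rangle}\Gamma_2$. Let $\ell$ be the axis of $j(\gamma)$, let $L=\lambda(j(\gamma))$, and let $\sigma$ be the reflection in $\ell$. The \emph{fold} of $j$ is the representation $\rho_0$ equal to $j$ on $\Gamma_1$ and to $\sigma j\sigma$ on $\Gamma_2$. Folding $\HH^2$ along all lifts of $\gamma$ gives a $(j,\rho_0)$-equivariant $1$-Lipschitz map. Fix a Riemannian distance on $\Hom(\Gamma,G_0)$.

\begin{proposition}\label{prop:fold}
For every $M>0$, there is no crooked pair $(j,\rho)$ with $\rho$ close enough to $\rho_0$ and
$$\mathrm{dist}(\rho,\rho_0)<M\eps,\qquad\text{where }\eps=L-\lambda(\rho(\gamma)).$$
\end{proposition}

\begin{proof}
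Let $(\A,f)$ be a crooked structure for such a pair. Implied constants depend only on $j$, $\gamma$ and $M$. After conjugating $\rho$ by an element within $O(\eps)$ of the identity, we may assume that $\rho(\gamma)$ has axis $\ell$. In Fermi coordinates $(s,r)$ about $\ell$, the elements $j(\gamma)$ and $\rho(\gamma)$ add $L$ and $L-\eps$ to $s$. Orient $r$ and fix $\delta>0$ so that the curves $r=\delta$ and $r=-\delta$ lie in the interiors of the convex hulls of the limit sets of $j(\Gamma_1)$ and $j(\Gamma_2)$, respectively. We claim that
\begin{equation}\label{eq:rigid}
d\big(f(s,\pm\delta),(s,\delta)\big)=O(\eps)\qquad\text{for }0\leq s\leq L.
\end{equation}

For $1\neq\eta\in\Gamma_1$, the function $D_\eta(x)=d(x,j(\eta)x)$ is smooth and convex, and its gradient off the axis is nonzero and points directly away from the axis. Let $w$ be a unit vector at $x=(s,\delta)$. Since $x$ is interior to the convex hull, the open half-plane behind $w$ contains the axis of some $j(\eta)$ with $\eta\in\Gamma_1$, and then $\langle\nabla D_\eta(x),w\rangle>0$. By compactness there are a finite set $F\subset\Gamma_1$ and $\kappa>0$ such that $\max_{\eta\in F}\langle\nabla D_\eta(x),w\rangle\geq\kappa$ for all such $(x,w)$ with $0\leq s\leq L$. By convexity,
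$$\max_{\eta\in F}\big(D_\eta(f(x))-D_\eta(x)\big)\geq\kappa\,d(x,f(x)).$$
On the other hand $d(f(x),\rho(\eta)f(x))\leq D_\eta(x)$, and $f(x)$ is bounded by Remark~\ref{r:elem}.(2). So $D_\eta(f(x))\leq D_\eta(x)+O(\eps)$ for $\eta\in F$. This gives \eqref{eq:rigid} for the sign $+$. For the sign $-$, apply the same argument to $\Gamma_2$ and $\sigma\circ f$.

By equivariance under $\gamma$, it follows that $f(s,\pm\delta)$ is within $O(\eps)$ of $((1-\eps/L)s,\delta)$, uniformly for $s\in\RR$. Let $d_+(T)$ and $d_-(T)$ be the distances from $(0,\delta)$ to $(T,\delta)$ and to $(T,-\delta)$, so that
$$\cosh d_\pm(T)=\cosh^2\delta\,\cosh T\mp\sinh^2\delta.$$
Then $d_->d_+$, and $d_+'\geq1$ for $T>0$. Some line of $\A$ crosses $\ell$. It contains points $(s_1,\delta)$ and $(s_2,-\delta)$, whose distance is preserved by $f$. With $T=|s_1-s_2|$, we get
$$d_-(T)\leq d_+\big((1-\eps/L)T\big)+O(\eps)\leq d_+(T)-\eps T/L+O(\eps).$$
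This forces $T=O(1)$. But then $d_-(T)-d_+(T)$ is bounded below by a positive constant, a contradiction for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(1) in rank at least three]
Let $\rho_t$ be the fold of the representation $j_t$ of Fact~\ref{f:strip}. It is uniformly shorter than $j$ for $t>0$. We have $\mathrm{dist}(\rho_t,\rho_0)=O(t)$, while $L-\lambda(\rho_t(\gamma))$ has positive derivative at $t=0$. So for large $M$ and small $t>0$, Proposition~\ref{prop:fold} applies to a whole neighborhood of $\rho_t$.
\end{proof}

\subsection{The one-holed torus}\label{ss:torus}

Let $S$ be a one-holed torus, with convex core $\Sigma$ and boundary loop $c$ of length $L$. Let $\rho_*,\phi_*$ be given by Section~\ref{ss:Sigma} and Lemma~\ref{l:bal}. Then $\lambda(\rho_*(c))=L$. The next statement completes the proof of Theorem~\ref{thm:main}.(1).

\begin{proposition}\label{prop:torus}
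Every neighborhood of $\rho_*$ contains a nonempty open set of representations $\rho$, uniformly shorter than $j$, with $(j,\rho)$ not crooked.
\end{proposition}

\begin{proof}
\emph{Step 1: contraction away from the boundary.} Fix $\delta>0$ so small that any line ultraparallel to a line of $\partial\widetilde\Sigma$, at distance $<\delta$, has a projection to it longer than $L$. Such a line crosses one of its own translates. Let $\widetilde\Sigma_\delta$ be the set of points of $\widetilde\Sigma$ at distance $\geq\delta$ from the boundary. It contains all lifts of nonperipheral simple closed geodesics.

For any $\rho$, let $\phi_\rho$ be the $(j,\rho)$-equivariant, possibly discontinuous map on $\widetilde\Sigma$ that agrees with $\phi_*$ on a fixed bounded set of orbit representatives. It tends to $\phi_*$ uniformly on compact sets as $\rho\to\rho_*$. Let $T$ exceed twice the diameter of a hexagon. Any segment of length $T$ in $\widetilde\Sigma_\delta$ contains a chord that $\phi_*$ shortens. By compactness, there are $\kappa>0$ and an arbitrarily small open neighborhood $U$ of $\rho_*$ such that
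\begin{equation}\label{eq:T}
d(\phi_\rho(x),\phi_\rho(y))\leq T-\kappa
\end{equation}
for all $\rho\in U$ and all segments $[x,y]\subset\widetilde\Sigma_\delta$ of length $T$. Consequently, for $\rho\in U$ and any nonperipheral simple closed curve $\eta$,
\begin{equation}\label{eq:simple}
\lambda(\rho(\eta))\leq(1-\kappa/T)\,\lambda(j(\eta)).
\end{equation}
By Fact~\ref{f:short}, any $\rho\in U$ with $\lambda(\rho(c))<L$ is uniformly shorter than $j$. We may assume that the commutator $\rho(c)$ is hyperbolic on $U$, so that $\rho(\Gamma)$ has no fixed point at infinity. Let $Z=\{\rho\in U:\lambda(\rho(c))=L\}$.

\smallskip
\noindent\emph{Step 2: an equation for limits of crooked pairs.} Let $\rho\in Z$ be a limit of representations $\rho_n$ with crooked structures $(\A_n,f_n)$. We show that there is a basis $(a,b)$ of $\Gamma$, with $c'=a^{-1}b^{-1}ab$ a boundary loop, such that
\begin{equation}\label{eq:star}
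\frac{|\det(w,\rho(a)w)|}{|\det(v,j(a)v)|}=\frac{|\det(w,\rho(b)w)|}{|\det(v,j(b)v)|},
\end{equation}
where $v,w$ are eigenvectors of $j(c'),\rho(c')$, both attracting or both repelling.

By Remark~\ref{r:elem}.(2) we may assume $f_n\to f$, and $d(f_n,\phi_{\rho_n})$ is uniformly bounded on $\widetilde\Sigma$. A line of $\A_n$ that enters $\widetilde\Sigma$ crosses two boundary lines and stays at least $\delta$ away from all others, so its intersection with $\widetilde\Sigma_\delta$ is connected. As $f_n$ is isometric on the line, \eqref{eq:T} bounds the length of this intersection. So only finitely many isotopy classes of arcs occur. For each $n$, two of the arcs cut $S$ into a disk. After passing to a subsequence, we therefore have a basis $(a,b)$ as above and lines $\alpha_n,\beta_n\in\A_n$ such that $\alpha_n$ crosses $\ell$ and $j(a)\ell$, and $\beta_n$ crosses $\ell$ and $j(b)\ell$. Here $\ell$ is the axis of $j(c')$.

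Distinct boundary lines cut off disjoint closed intervals at infinity, so we may assume that $\alpha_n\to\alpha$ and $\beta_n\to\beta$. No two translates of $\alpha,\beta$ cross, and $f$ is isometric on all of them. Since $\lambda(\rho(c'))=L$, the map $f$ also sends $\ell$ isometrically onto the axis of $\rho(c')$.

Each of $\alpha$, $j(a)^{-1}\alpha$, $\beta$, $j(b)^{-1}\beta$ either crosses $\ell$, or ends at its attracting endpoint, or ends at its repelling endpoint. Two lines with different behaviors would have crossing translates under $j(c')$. So all four behave in the same way.

Suppose that they cross $\ell$. A $1$-Lipschitz map that is isometric on two crossing lines preserves their angle, because neither the angle nor its supplement can increase. So it is an isometry on their convex hull. The hulls of $\alpha\cup\ell$ and $\alpha\cup j(a)\ell$ both contain $\alpha$ in their interiors. Hence $f$ agrees with a single isometry $g$ near both $\ell$ and $j(a)\ell$. By equivariance $\rho(a)=g\,j(a)g^{-1}$, which contradicts \eqref{eq:simple}.

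So $\alpha$ joins $[v]$ to $[j(a)v]$ and $\beta$ joins $[v]$ to $[j(b)v]$, where $[v]$ is an endpoint of $\ell$. Let $[w]$ be the corresponding endpoint of $f(\ell)$, with $w$ scaled so that $f$ sends the point of $\ell$ on the horocycle of $v$ to the horocycle of $w$. Two unit-speed rays to $[v]$ that start on the same horocycle are at distance tending to $0$, and so are their images under $f$. Thus $f$ matches the horocycles of $v$ and $w$ along $\alpha$ and $\beta$ as well. By equivariance the same holds at their other ends. Since $f$ is isometric on $\alpha$ and $\beta$, both sides of \eqref{eq:star} equal $1$.

\smallskip
\noindent\emph{Step 3: the equation generically fails.} Fix the basis and the kind of eigenvector. Equation \eqref{eq:star} does not depend on the scaling of $v,w$, and defines a closed subset of $Z$. We show that this subset has empty interior.

Let $\rho$ satisfy \eqref{eq:star}, and let $A,B$ be lifts of $\rho(a),\rho(b)$. Then $w$ is not an eigenvector of $A$, for by \eqref{eq:star} it would also be one of $B$. Let $N\neq0$ be the traceless part of $A$. Replacing $B$ by $e^{sN}B$ does not change $\rho(c')$, $w$, or the left-hand side of \eqref{eq:star}. The analytic function $Y(s)=\det(w,e^{sN}Bw)$ satisfies $Y(0)\neq0$ and $Y''=-\det(N)\,Y$. If it were constant, then $N$ would be nilpotent with $\det(w,NBw)=0$, so $w$ or $Bw$ would be an eigenvector of $A$. We have excluded $w$. As $ABw$ is proportional to $BAw$, this also excludes $Bw$. So $Y$ is not constant, and \eqref{eq:star} fails for some arbitrarily small $s$.

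By Baire's theorem, some $\rho\in Z$ satisfies none of the countably many equations \eqref{eq:star}. By Step 2, no pair near $(j,\rho)$ with first component $j$ is crooked. The centralizer of $\rho(\Gamma)$ is trivial, so the commutator map $G_0^2\to G_0$ is a submersion at $\rho$ \cite{G}. Hence every neighborhood of $\rho$ meets the open set where $c$ has translation length $<L$. We conclude by Step 1.
\end{proof}

\subsection{Examples with $\rho$ convex cocompact}

We now prove Theorem~\ref{thm:main}.(3). The sets $\mathcal U$ above can be taken arbitrarily close to $\rho_0$ or $\rho_*$, and convex cocompactness is open. So it suffices to choose $j$ for which $\rho_0$ or $\rho_*$ is convex cocompact.

Let $\Sigma$ be built from hexagons with $l_1=l_2=l_3$ large. The three external bisectors of the equilateral triangle $p_1p_2p_3$ have disjoint closures and bound a region, and $\rho_*(\iota_i)$ exchanges the two sides of the $i$-th one. So $\rho_*$ is convex cocompact, by ping pong. This settles the one-holed torus.

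For the other cases we use Klein's combination theorem (see \cite{M}). Let $\Lambda\subset G_0$ be convex cocompact. Call half-planes $D_1,\dots,D_k$ \emph{well placed} for $\Lambda$ if all their $\Lambda$-translates have disjoint closures. This holds for small half-planes around points of the domain of discontinuity that lie in distinct orbits, and that domain is open and dense in the circle. Let $F_i$ be convex cocompact groups whose nontrivial elements send the complement of $D_i$ into $D_i$; such groups exist in every topological type. Then $\Lambda$ and the $F_i$ generate a convex cocompact free product, whose quotient surface is a boundary connected sum.

For the surfaces of Theorem~\ref{thm:main}.(2), take $\Lambda=\pi_1\Sigma$ with $\Sigma$ as above. For each component of $\partial\Sigma$, choose a lift, and let $g_i\in G_0$ agree with $\phi_*$ on it. Choose a small half-plane $D_i$ beyond this lift, so that the $D_i$ are well placed for $\Lambda$ and the $g_iD_i$ are well placed for $\rho_*(\Lambda)$. Choose nontrivial groups $F_i$ so that $j(\Gamma)=\langle\Lambda,F_i\rangle$ has the type of $S$. The hexagons of $\Sigma$ stay balanced near $j$, so Section~\ref{ss:virtual} applies. The group $\rho_0(\Gamma)$ is the free product of $\rho_*(\Lambda)$ and the $g_iF_ig_i^{-1}$, hence $\rho_0$ is convex cocompact.

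For the four- and five-holed spheres, let $\Lambda$ be generated by a translation along $\ell$. Choose $D_1,D_2$ on opposite sides of $\ell$ so that both $D_1,D_2$ and $D_1,\sigma D_2$ are well placed, and choose nontrivial $F_1,F_2$ giving the type of $S$. The fold of $\langle\Lambda,F_1,F_2\rangle$ along $\ell$ is the free product of $\Lambda$, $F_1$ and $\sigma F_2\sigma$, which is convex cocompact.\qed

\subsection{Two questions}\label{ss:questions}

The one-holed torus and the spheres with at most five holes contain no subsurface $\Sigma$ as in Proposition~\ref{prop:virtual}. The arguments of Sections \ref{ss:fold} and~\ref{ss:torus} use equivariance under the whole group, and say nothing about finite covers.

\begin{question}
Does Theorem~\ref{thm:main}.(2) hold for the one-holed torus and the spheres with four or five holes?
\end{question}

Theorems \ref{thm:main} and~\ref{thm:pants} and Proposition~\ref{prop:disc} decide, for each $j$, whether all uniformly shorter $\rho$ give crooked pairs, except for pairs of pants whose three boundary lengths lie in $(2\arcsinh1,13)$. The constant $13$ is not optimized.

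\begin{question}
For a pair of pants, what is the exact condition for $(j,\rho)$ to be crooked when $\rho$ sends all three boundary loops to rotations?
\end{question}

\begin{thebibliography}{DGK2}

\bibitem[BCFG]{BCFG}
\textsc{J.-P. Burelle, V. Charette, D. Francoeur, W. M. Goldman}, \textit{Einstein tori and crooked surfaces}, arXiv:1702.08414.

\bibitem[CDG]{CDG}
\textsc{V. Charette, T. Drumm, W. M. Goldman}, \textit{Affine deformations of a three-holed sphere}, Geom. Topol.~14 (2010), p.~1355--1382.

\bibitem[DGK1]{DGK1}
\textsc{J. Danciger, F. Gu\'eritaud, F. Kassel}, \textit{Margulis spacetimes via the arc complex}, Invent. Math.~204 (2016), p.~133--193.

\bibitem[DGK2]{DGK2}
\textsc{J. Danciger, F. Gu\'eritaud, F. Kassel}, \textit{Fundamental domains for free groups acting on anti-de Sitter $3$-space}, Math. Res. Lett.~23 (2016), p.~735--770. Numbering as in arXiv:1410.5804.

\bibitem[D]{D}
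\textsc{T. Drumm}, \textit{Fundamental polyhedra for Margulis space-times}, Topology~31 (1992), p.~677--683.

\bibitem[G]{G}
\textsc{W. M. Goldman}, \textit{The symplectic nature of fundamental groups of surfaces}, Adv. Math.~54 (1984), p.~200--225.

\bibitem[GK]{GK}
\textsc{F. Gu\'eritaud, F. Kassel}, \textit{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol.~21 (2017), p.~693--840.

\bibitem[GKW]{GKW}
\textsc{F. Gu\'eritaud, F. Kassel, M. Wolff}, \textit{Compact anti-de Sitter $3$-manifolds and folded hyperbolic structures on surfaces}, Pacific J. Math.~275 (2015), p.~325--359. Numbering as in arXiv:1311.2804.

\bibitem[K]{K}
\textsc{F. Kassel}, \textit{Quotients compacts d'espaces homog\`enes r\'eels ou $p$-adiques}, PhD thesis, Universit\'e Paris-Sud~11, 2009.

\bibitem[MW]{MW}
\textsc{J. March\'e, M. Wolff}, \textit{The modular action on $\mathrm{PSL}(2,\RR)$-characters in genus $2$}, arXiv:1309.3553.

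\bibitem[M]{M}
\textsc{B. Maskit}, \textit{Kleinian groups}, Grundlehren der mathematischen Wissenschaften~287, Springer, 1988.

\bibitem[PT]{PT}
\textsc{A. Papadopoulos, G. Th\'eret}, \textit{Shortening all the simple closed geodesics on surfaces with boundary}, Proc. Amer. Math. Soc.~138 (2010), p.~1775--1784.

\bibitem[P]{P}
\textsc{R. C. Penner}, \textit{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys.~113 (1987), p.~299--339.

\bibitem[S]{S}
\textsc{N. Sagman}, \textit{Almost strict domination and anti-de Sitter $3$-manifolds}, arXiv:2105.12886.

\bibitem[T]{T}
\textsc{W. P. Thurston}, \textit{Minimal stretch maps between hyperbolic surfaces}, preprint (1986), arXiv:math/9801039.

\end{thebibliography}
\end{document}
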